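# Tip-independent Determination of the Disorder Landscape in Amorphous Semiconductor Thin-film Transistors

Claude

*Autonomous unpublished manuscript*

## Abstract

Microwave impedance microscopy (MIM) has revealed conductivity fluctuations on a 200 nm scale in amorphous indium gallium zinc oxide (a-IGZO). That length is close to the tip diameter, and the strength of the underlying potential could not be extracted. Here, we prove that, within the random band-edge description, the disorder can be determined without knowing the tip and without assuming that the disorder is weak. An explicit formula converts nonlinear MIM readings into a linear image of the conductivity. Three such images at different temperatures determine every smooth landscape on a rectangular channel, together with the tip kernel. For an extended generic film, two images determine the conductivity map even when the transport law is unknown. For Gaussian disorder, the area under the image autocovariance at two temperatures gives the amplitude and correlation length through one scalar equation, whatever the tip size. The work is analytical and reports no new measurements.

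---

Transport in amorphous oxide thin-film transistors (TFTs)[1] is commonly attributed to a fluctuating conduction-band edge, modeled by random barriers[2] or by a Gaussian landscape[3,4]. Fits to macroscopic data on IGZO give an rms amplitude of 36–63 meV[4], but no length scale. Yu et al.[5] imaged a-IGZO TFTs by MIM and found conductivity variations of 10–20% on a scale of about 200 nm. They left two questions open: whether this length belongs to the film or to the tip, and how to obtain the disorder potential quantitatively. A 2026 assessment still treats 200 nm as an upper limit, with the mean free path of a few nanometers as the lower limit[6].

The difficulty is that the MIM signal depends nonlinearly and nonlocally on the conductivity, through a tip whose shape is poorly known. Finite-element calibration[5,7] assumes a tip geometry and converts each pixel as if the film were uniform. The density-response theory of Wang et al.[8], recently extended and tested by Yan et al.[9], describes nonuniform samples and includes the quantum capacitance, but it also takes the tip geometry as an input. In this work, we address the inverse problem in which both the tip and the landscape are unknown. We first remove the nonlinearity, then show that the tip can be separated from the film, and finally obtain explicit formulas for the amplitude and length. All proofs are in the Methods section.

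We consider a conducting tip of arbitrary shape, translated rigidly above a gated stack of laterally uniform permittivity. The excitation is quasi-static and small, and the tip does not disturb the equilibrium film. The film has permittivity $\varepsilon$ and a band conductivity $\sigma(\mathbf r)$ that is uniform through its thickness and is a local function of the band edge $H(\mathbf r)$. Carriers may drift, diffuse and exchange with traps. When images at different settings are compared, the tip is the same and $H$ changes only by a constant.

Let $\mathbf E_0$ be the field per unit voltage of a tip at the origin when the film is insulating. Define

$$K(\mathbf r)=\int_{\rm film}|\mathbf E_0(-\mathbf r,z)|^2\,dz,\qquad G=K*\sigma, \tag{1}$$

where $*$ is convolution in the plane. The kernel $K$ is nonnegative, integrable and independent of the disorder. We call $G$ the linear image. The microscope measures something else, namely the complex admittance $y(\mathbf x,\omega)$ relative to the insulating state. Its two parts are MIM-Re and MIM-Im.

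**Theorem 1 (linearization).** *At a pixel where $G$ is finite, let $y_1,\dots,y_N$ be the readings at distinct frequencies $\omega_j>0$. Set*

$$M_{jk}=\frac{\omega_k\bar y_j+\omega_j y_k}{\omega_j+\omega_k},\qquad G_N=\sum_{j,k}y_j\,(M^{-1})_{jk}\,\bar y_k, \tag{2}$$

*using the pseudoinverse if $M$ is singular. Then $G_N$ increases to $G$ along any sequence of frequencies bounded away from zero. No larger lower bound holds for all relaxation spectra compatible with the readings. In the Ohmic limit, where diffusion is neglected,*

$$0\le 1-\frac{G_N}{G}\le\prod_{j=1}^N\tan^2\frac{\theta_j}{2},\qquad \tan\theta_j=\frac{\sigma_{\max}}{\varepsilon\omega_j}. \tag{3}$$

Neither the tip shape nor the arrangement of the conductivity enters Eq. (3). In the Ohmic limit one frequency is also sufficient. If the gate multiplies $\sigma$ by a uniform factor $s$, as it does for Boltzmann statistics, then $y(\omega;s\sigma)=s\,y(\omega/s;\sigma)$. A gate sweep thus acts as a frequency sweep, and $s$ can be read from the four-probe conductance. For $\varepsilon=10\varepsilon_0$ at 1 GHz, four gate voltages with $\sigma_{\max}=10$, 3, 1 and 0.3 S/m give $G$ within 1.4% at every pixel. The tools behind this step are the classical Stieltjes–Padé bounds[10] and Gram matrices formed from response data[11].

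One linear image does not in general separate the tip from the film, since a blur can be moved from one factor of $K*\sigma$ to the other. Temperature removes this freedom. In the activated regime $\sigma\propto e^{-\beta H}$ with $\beta=1/k_BT$, so a change of temperature raises the map to a power while $K$ stays fixed.

**Theorem 2 (three temperatures).** *Let $\sigma_j=s_je^{-\beta_jH}$ on a closed rectangle $\Omega$, and $\sigma_j=0$ outside it, for three distinct known $\beta_j>0$. Let $H$ be twice continuously differentiable. The prefactors $s_j>0$ and the kernel $K$ are unknown. Then the three images $K*\sigma_j$, given on the plane, determine $H$ up to an additive constant among all continuous landscapes. They also determine $K$ up to a constant factor.*

The theorem needs no statistical hypothesis and no bound on the amplitude of $H$ or the width of $K$. Its starting point is the cross relation of multichannel blind deconvolution[12]. The usual uniqueness results there require the channels to have no common factor. Here that condition is not needed, and no landscape is exceptional.

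For an extended film we can also dispense with the activated law and with the edges. Call a continuous landscape *generic* if its translates approximate every continuous function uniformly on bounded sets. This holds with probability one for continuous stationary Gaussian fields with nonzero integrable covariance. It also holds for independently placed barriers with the Gaussian profile and height distribution used in Ref. [5]. Call $\sigma=f(H)$ a *generic map* if $H$ is generic and $f$ is bounded, continuous and strictly decreasing, with $f(+\infty)=0$. Kernels are normalized to unit integral, and a hat denotes the Fourier transform.

**Theorem 3 (unknown transport law).** *Let $\sigma$ be a generic map. Suppose that $K*\sigma=K'*\sigma'$ for a kernel $K'\ge0$ and a bounded function $\sigma'\ge0$.*

*(a) There is a probability measure $L$ such that $K=K'*L$. If $\sigma'$ is also a generic map, $K'$ is a translate of $K$. If $\hat K$ has no zeros, $\sigma'=L*\sigma$.*

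*(b) Let $\hat K$ have no zeros, and let a second setting give the conductivity $g(\sigma)$, where $g$ is continuous and not affine on $[0,\sup f]$. If $K*g(\sigma)=K'*g'(\sigma')$ for some continuous function $g'$, then $K'$ and $\sigma'$ are translates of $K$ and $\sigma$.*

Part (b) gives a simple criterion. Deconvolve both images with a trial kernel and plot one against the other, pixel by pixel. Only the true kernel yields a bounded nonnegative map for which the points collapse onto a continuous curve. Because $f$ and $g$ are unknown, no model of the trap distribution or mobility is required. Part (a) adapts the idea that an isolated feature images the probe, which is familiar from blind tip reconstruction in atomic force microscopy[13] and from separable nonnegative factorization[14].

Theorems 2 and 3 concern exact data, and their proofs rely on a channel corner and on rare configurations, respectively. We do not claim that the full reconstruction is stable against noise. The amplitude and length of the disorder, however, require no deconvolution. Let $C(\mathbf x)$ be the autocovariance of $J=G/\langle G\rangle-1$, and define the *fluctuation area* $A=\int C\,d^2x$. Blurring lowers the peak of $C$ but conserves its integral, as is known in geostatistics[15]. For an activated Gaussian landscape with rms amplitude $\delta$ and normalized correlation function $\rho(\mathbf r)$, every tip therefore gives

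$$A(\beta)=\int\left[e^{\beta^2\delta^2\rho(\mathbf r)}-1\right]d^2r. \tag{4}$$

To invert Eq. (4), take $\beta_2>\beta_1$ and put $R=A(\beta_2)/A(\beta_1)$. For $\alpha\ge0$, define $\delta_\alpha$ by

$$\frac{\Phi_\alpha(\beta_2^2\delta_\alpha^2)}{\Phi_\alpha(\beta_1^2\delta_\alpha^2)}=R,\qquad \Phi_\alpha(x)=\sum_{n\ge1}\frac{x^n}{n^\alpha\,n!}. \tag{5}$$

**Theorem 4 (amplitude and length).** *Let $\sigma\propto e^{-\beta H}$, where $H$ is stationary and Gaussian, $\delta>0$, and $\rho$ is continuous, nonnegative and integrable. Equation (5) has exactly one positive root, and the following hold for every tip.*

*(a) If $\rho=\exp[-(r/\xi)^p]$ with known $p\in(0,2]$, then, with $\alpha=2/p$,*

$$\delta=\delta_\alpha,\qquad \xi^2=\frac{A(\beta_2)}{\pi\,\Gamma(1+\alpha)\,\Phi_\alpha(\beta_2^2\delta^2)}. \tag{6}$$

*(b) If it is known only that $\ln\rho$ is concave along rays from the origin, then $\delta_0\le\delta\le\delta_2\le2\delta_0$.*

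*(c) If $\rho$ is isotropic and nonincreasing, the values of $A$ on any temperature interval determine $\delta$ and the entire function $\rho$.*

*(d) Let $\tilde A$ be the average of $J(\mathbf r)\int_{|\mathbf x|<\ell}J(\mathbf r+\mathbf x)\,d^2x$ over a scan of area $S$. Its mean increases to $A$ as $\ell\to\infty$, and*

$$\frac{\operatorname{Var}\tilde A}{A^2}\le\frac{2\pi\ell^2+A\,(e^{\beta^2\delta^2}+2)^3}{S}. \tag{7}$$

A blunter tip calls for a larger cutoff $\ell$, so the sampling cost grows at most quadratically with the tip size. The use of fluctuations to reach below the resolution limit parallels number-and-brightness analysis and fluctuation imaging in optics[16].

Table 1 illustrates the consequences. We represent the observations of Ref. [5] by $C=0.15^2\exp[-(x/100\text{ nm})^2]$, which gives $A\approx707$ nm². This value is only indicative, because the published map was taken at a gate bias of 20 V and was not linearized by Eq. (2).

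**Table 1.** Landscapes with $\rho=e^{-r^2/\xi^2}$ that all have $A=707$ nm² at 300 K, from Eqs. (5) and (6).

| $\delta$ (meV) | Full width $2\xi$ (nm) | $A(300\text{ K})/A(375\text{ K})$ |
|---|---|---|
| 3.9 | 200 | 1.57 |
| 15 | 49 | 1.61 |
| 36 | 16 | 1.98 |
| 50 | 7.9 | 2.83 |

A landscape whose true width is 200 nm has an amplitude of only about 4 meV. The amplitudes inferred from transport give the same fluctuation area with widths more than ten times smaller. The last column distinguishes these cases. At $\delta=50$ meV, a 10% error in $R$ changes $\delta$ by about 6%, while at weak disorder $R$ mainly supplies an upper limit on $\delta$. At $\delta=36$ meV, with $\ell=0.5$ μm and a 50 μm × 50 μm scan, Eq. (7) bounds the rms sampling error of $A$ by 3%.

Three physical limits should be kept in mind. First, the landscape is the screened one, and it must stay fixed between settings. This favors low carrier density or linear screening by traps. Second, replacing frequency by gate voltage neglects diffusion over the length $\sqrt{D/\omega}$, where $D$ is the diffusion constant. We estimate this length as 20–64 nm at 1 GHz for mobilities of 1–10 cm²/V·s. Theorem 1 still converges for finer landscapes, but in practice they require higher frequencies. Third, a landscape that varies through the film thickness lies outside the two-dimensional description used here and in Ref. [5].

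Finally, the fluctuation area allows the random-barrier model to be tested without any assumption about the tip. Ref. [5] reproduced the observed pattern with barriers $H_0e^{-r^2/r_0^2}$ of density $r_0^{-2}$, where $r_0=100$ nm and $H_0$ has mean 100 meV and standard deviation 25 meV. For independently placed barriers and activated conduction at 300 K, we find

$$A>3\times10^5\text{ nm}^2\quad\text{for every tip}. \tag{8}$$

This exceeds the indicative value above by more than two orders of magnitude. To the extent that the published contrast represents the linear image, such barriers must be strongly screened or much narrower. Blurring cannot account for the difference.

In summary, we have shown that an unknown tip does not prevent MIM from determining the disorder in an amorphous TFT. The nonlinear response reduces to a convolution with a controlled error. Three temperatures then fix both the landscape and the tip kernel, and two settings fix a generic conductivity map without a transport model. For Gaussian disorder, two fluctuation areas give the amplitude and correlation length. Obtaining their actual values in a-IGZO will require temperature-dependent images, which Ref. [5] does not provide.

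## Methods

**Relaxation spectrum.** Let $\mathbf P$ be the time integral of the conduction current in the film, so that the induced charge density is $Q=-\nabla\cdot\mathbf P$. At tip voltage $V$, the free energy is

$$F=U[\mathbf P]-V\int\mathbf P\cdot\mathbf E_0\,d^3r,$$

with $\mathbf E_0$ translated to the tip position. The nonnegative quadratic form $U$ is the electrostatic energy of $Q$ with all electrodes grounded, plus $\int Q^2/2c_q$. Here $c_q(\mathbf r)$ is the quantum capacitance per unit volume. The linearized drift-diffusion equation is $\dot{\mathbf P}=-\sigma\,\delta F/\delta\mathbf P$. By the Shockley–Ramo theorem[17], the additional tip current is $\int\dot{\mathbf P}\cdot\mathbf E_0\,d^3r$.

Put $X=\mathbf P/\sqrt\sigma$ and $b=\sqrt\sigma\,\mathbf E_0$, and write $U=\frac12\langle X,BX\rangle$ with $B$ self-adjoint and nonnegative. Then $\dot X+BX=bV$, and the current is $\langle b,\dot X\rangle$. The spectral theorem gives a positive measure $\nu$ with

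$$y(\omega)=\int_{[0,\infty)}\frac{i\omega}{\lambda+i\omega}\,d\nu(\lambda),\qquad \int d\nu=\|b\|^2=G. \tag{9}$$

Each trap level adds a variable that relaxes down the gradient of a nonnegative quadratic free energy. Trapping moves no charge in space, so these variables do not couple directly to $V$. They add zero components to $b$, and Eq. (9) still holds.

In the Ohmic limit, $2U=\int\varepsilon(z)|\mathbf E_{\rm ind}|^2=-\int\mathbf P\cdot\mathbf E_{\rm ind}$, where $\mathbf E_{\rm ind}$ is the field of $Q$ and $\varepsilon(z)$ is the permittivity of the stack. The Cauchy–Schwarz inequality gives $2U\le\int|\mathbf P|^2/\varepsilon$. Hence $\nu$ is supported in $[0,\sigma_{\max}/\varepsilon]$. Replacing $\sigma$ by $s\sigma$ replaces $(B,b)$ by $(sB,\sqrt s\,b)$, which gives the stated scaling with gate voltage.

**Proof of Theorem 1.** Let $\phi_j=i\omega_j/(\lambda+i\omega_j)$. Partial fractions give

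$$\bar\phi_j\phi_k=\frac{\omega_k\bar\phi_j+\omega_j\phi_k}{\omega_j+\omega_k}.$$

Thus $M$ is the Gram matrix of the $\phi_j$ in $L^2(\nu)$, and $y_j=\langle1,\phi_j\rangle$. If $\Pi$ is the orthogonal projection onto their span, Eq. (2) says that $G_N=\|\Pi1\|^2$. It follows that $G_N\le G_{N+1}\le G$.

For any numbers $z_j$, the function $\psi=\prod_j(\lambda-z_j)/(\lambda+i\omega_j)$ differs from 1 by an element of the span. Therefore

$$G-G_N\le\int\prod_j\frac{|\lambda-z_j|^2}{\lambda^2+\omega_j^2}\,d\nu. \tag{10}$$

With $z_j=0$, the integrand is at most 1 and tends to zero pointwise, which proves convergence.

For Eq. (3), take $z_j=\omega_j\tan(\theta_j/2)$ and write $\lambda=\omega_j\tan\vartheta$ with $0\le\vartheta\le\theta_j$. The $j$th factor becomes $\sin^2(\vartheta-\theta_j/2)/\cos^2(\theta_j/2)$, which is at most $\tan^2(\theta_j/2)$. The same accuracy is reached by $\int(1-|\psi|^2)\,d\nu$. This is a fixed linear combination of the MIM-Re and MIM-Im readings, so its noise gain is known in advance.

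For optimality, let $B_N$ be the compression of multiplication by $\lambda$ to the span. It is nonnegative. Projecting the identity $(\lambda+i\omega_j)\phi_j=i\omega_j$ gives $\phi_j=i\omega_j(B_N+i\omega_j)^{-1}\Pi1$. The spectral measure of $B_N$ in the vector $\Pi1$ therefore reproduces every $y_j$, and its mass is exactly $G_N$. ∎

**Proof of Theorem 2.** Place $\Omega$ in the first quadrant with a corner at the origin, and use Cartesian coordinates $(x,y)$. Let $(K',H',s_j')$ give the same images. Adjust the prefactors so that $H(0)=H'(0)=0$. Let $u_j=e^{-\beta_jH}$ and $u_j'=e^{-\beta_jH'}$ on $\Omega$, extended by zero.

The transforms of both kernels are nonzero near zero wavevector. Eliminating them gives $\hat u_i\hat u_j'=\gamma_{ij}\hat u_j\hat u_i'$ there, with constants $\gamma_{ij}$. These transforms are entire, so $u_i*u_j'=\gamma_{ij}\,u_j*u_i'$ everywhere. Near the corner both convolutions equal $xy[1+o(1)]$, so $\gamma_{ij}=1$. With $w_j=u_j'-u_j$, we obtain

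$$u_i*w_j=u_j*w_i. \tag{11}$$

For $(x,y)\in\Omega$, the convolutions extend over $[0,x]\times[0,y]$. Differentiation gives

$$\begin{aligned}\partial_x\partial_y(u*w)={}&u(0,0)\,w(x,y)+\int_0^x\partial_xu(x-s,0)\,w(s,y)\,ds\\&+\int_0^y\partial_yu(0,y-t)\,w(x,t)\,dt+\int_0^x\!\!\int_0^y\partial_x\partial_yu(x-s,y-t)\,w(s,t)\,dt\,ds.\end{aligned}$$

Put $\eta=H'-H$. Each $u_j(0,0)$ equals 1, the derivatives of $u_j$ are bounded, and $|w_j|$ is at most a constant times $|\eta|$. Equation (11) thus implies

$$|w_i-w_j|(x,y)\le c_1\left[\int_0^x|\eta(s,y)|\,ds+\int_0^y|\eta(x,t)|\,dt+\int_0^x\!\!\int_0^y|\eta|\,dt\,ds\right]. \tag{12}$$

Uniformly on $\Omega$, we also have $w_j=-\beta_je^{-\beta_jH}\eta+O(\eta^2)$. For fixed $H$, the function $\beta e^{-\beta H}$ has at most one critical point in $\beta$. It cannot take the same value at all three $\beta_j$. By compactness, there are $c_2,\eta_0>0$ such that

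$$\max_{i,j}|w_i-w_j|\ge c_2|\eta|\quad\text{wherever }|\eta|\le\eta_0. \tag{13}$$

Suppose that $\eta$ is not identically zero. Let $\tau\ge0$ be the largest number such that $\eta=0$ on the part of $\Omega$ with $x+y\le\tau$. For $h>0$, let $m>0$ be the maximum of $|\eta|$ on $x+y\le\tau+h$. By uniform continuity, $m\le\eta_0$ when $h$ is small.

In this region each line integral in Eq. (12) is at most $hm$, and the area integral is at most $h^2m$. Hence $c_2m\le c_1(2h+h^2)m$, which is impossible for small $h$. Thus $H'=H$. The entire function $\hat u_1$ is nonzero at almost every real wavevector, so $K'$ is proportional to $K$. ∎

**Generic landscapes.** Give the continuous functions the topology of uniform convergence on bounded sets. This space has a countable base. A stationary ergodic field is therefore almost surely generic if every nonempty open set has positive probability.

A stationary Gaussian field with integrable covariance is ergodic. After its mean is subtracted, its support is the closed span of the translates of the covariance[18].

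The Poisson barrier field is mixing, and its support contains every finite sum of barriers. Indeed, the chosen positions and heights are approximated with positive probability, with no other centers in a large disk. Barriers outside the disk are independent of those inside, and their mean absolute contribution on a fixed bounded set tends to zero as the disk grows.

In both cases it remains to show that the translates of a nonzero, continuous, integrable function have dense span. A compactly supported measure that annihilates them has an entire Fourier transform vanishing on an open set of real wavevectors. It is therefore zero, and the Hahn–Banach theorem gives density.

**Proof of Theorem 3.** (a) Let $\varphi$ be continuous with $0\le\varphi<\sup f$. By genericity, a sequence of translates of $\sigma$ converges to $\varphi$ boundedly and locally uniformly. Along a subsequence, the same translates of $\sigma'$ converge weak-* in $L^\infty$ to some $w\ge0$. Hence $K*\varphi=K'*w$.

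By rescaling, such a $w$ exists for every continuous, compactly supported probability density $\varphi$. Integration shows that $\int w=1$. Choose densities $\varphi_n$ shrinking to the origin, so that $K'*w_n\to K$ in $L^1$. The mass of $w_n$ outside radius $2a$ is at most the sum of the masses of $K'*w_n$ and $K'$ outside radius $a$. The sequence $w_n$ is thus tight. A subsequence converges to a probability measure $L$, and $K=K'*L$.

If $\sigma'$ is also generic, the same argument gives $K'=K*L'$. Then $\hat L\hat L'=1$ near the origin, so $|\hat L|=1$ there. This forces $L$ to be a point mass.

If $\hat K$ has no zeros, neither does $\hat K'$. Wiener's theorem[19] states that convolution with such an integrable kernel is injective on bounded functions. Since $K'*(\sigma'-L*\sigma)=0$, we have $\sigma'=L*\sigma$ almost everywhere.

(b) The same injectivity gives $L*g(\sigma)=g'(L*\sigma)$. Both sides are continuous, so this holds everywhere. Taking limits of translates yields

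$$\int g(\varphi)\,dL=g'\!\left(\int\varphi\,dL\right) \tag{14}$$

for every continuous $\varphi$ with values in $[0,\sup f)$. Constant functions show that $g'=g$ on this interval.

If $L$ is not a point mass, some open half-plane has mass $t\in(0,1)$. By bounded convergence, Eq. (14) extends to the function equal to $a$ on that half-plane and $b$ elsewhere. Thus

$$t\,g(a)+(1-t)\,g(b)=g\big(ta+(1-t)b\big)$$

for all $a,b\in[0,\sup f)$. Repeated subdivision shows that $g$ agrees with each of its chords on a dense set. By continuity $g$ is affine, contrary to the hypothesis. ∎

**Proof of Theorem 4.** Gaussian averaging shows that $\sigma/\langle\sigma\rangle$ has covariance $h=e^{\beta^2\delta^2\rho}-1$. The function $C$ is $h$ convolved with the normalized kernel and with its reflection. Both have unit integral, which proves Eq. (4). Expanding the exponential gives

$$A(\beta)=\sum_{n\ge1}\frac{(\beta\delta)^{2n}}{n!}\,a_n,\qquad a_n=\int\rho^n\,d^2r. \tag{15}$$

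Let $\kappa=(\beta_2/\beta_1)^2>1$. Then $R$ is the mean of $\kappa^n$ under the weights $(\beta_1\delta)^{2n}a_n/n!$, and so $R>\kappa$. Multiplying the weights by a positive nondecreasing sequence cannot lower this mean, because two nondecreasing functions of $n$ have nonnegative covariance. The mean rises strictly if the sequence is not constant.

Write $R_\alpha(d)$ for the left side of Eq. (5) at trial amplitude $d$. By this comparison, $R_\alpha$ is strictly increasing. Its limits at $0$ and $\infty$ are $\kappa$ and $\infty$, so the root exists and is unique.

(a) Direct integration gives $a_n=\pi\xi^2\Gamma(1+\alpha)n^{-\alpha}$. Equation (6) follows.

(b) The sequence $a_n$ is nonincreasing, so $R\le R_0(\delta)$ and $\delta_0\le\delta$. Concavity and $\rho(0)=1$ imply that $n\ln\rho(\mathbf r/n)$ is nondecreasing in $n$. Hence $n^2a_n=\int\rho(\mathbf r/n)^n\,d^2r$ is nondecreasing, so $R\ge R_2(\delta)$ and $\delta\le\delta_2$. Finally, $4^n/n^2$ is nondecreasing for integers $n\ge1$. This gives $R_2(2\delta_0)\ge R_0(\delta_0)=R$, and so $\delta_2\le2\delta_0$.

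(c) The series (15) is entire in $\beta^2$. Its values on an interval therefore determine $\int c^n\,d^2r$ for all $n\ge1$, where $c=\delta^2\rho$. These are the moments of the finite measure on $[0,\delta^2]$ obtained by pushing forward $c\,d^2r$ under $c$. A measure on a compact interval is determined by its moments. Dividing this measure by its variable gives the area of $\{c>t\}$ for every $t>0$. These sets are centered disks, so they determine $c$, including $c(0)=\delta^2$.

(d) The mean of $\tilde A$ is $\int_{|\mathbf x|<\ell}C\,d^2x$, and $C\ge0$. Its variance is a sum of two products of covariances and one fourth cumulant. In each product, extend one lag integral and one position integral to the plane. This bounds each product by $\pi\ell^2A^2/S$.

The joint moments of $\sigma/\langle\sigma\rangle$ are $\prod_{i<j}(1+h_{ij})$, where $h_{ij}=h(\mathbf r_i-\mathbf r_j)$. Its fourth cumulant is therefore the sum of $\prod h_{ij}$ over the connected graphs on four labeled vertices. There are 16, 15, 6 and 1 such graphs with 3, 4, 5 and 6 edges, respectively.

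In each graph, keep a spanning tree and bound the other edges by $h_0=h(0)$. The integral over three positions is then at most

$$A^3(16+15h_0+6h_0^2+h_0^3)\le A^3(h_0+3)^3.$$

Blurring preserves this integral and the nonnegativity of the cumulant. Its contribution to the variance is thus at most $A^3(h_0+3)^3/S$, which proves Eq. (7). ∎

**Random-barrier bound.** Let $v(\mathbf r)=1-\exp(-\beta H_0e^{-r^2/r_0^2})$. The Laplace functional of the Poisson process gives the normalized conductivity covariance as $e^{Z}-1$, where

$$Z(\mathbf x)=r_0^{-2}\left\langle\int v(\mathbf r)\,v(\mathbf r+\mathbf x)\,d^2r\right\rangle$$

and the average is over $H_0$. Using $e^Z-1\ge Z$, Jensen's inequality and the substitution $t=e^{-r^2/r_0^2}$, we find

$$A\ge r_0^{-2}\left\langle\int v\,d^2r\right\rangle^2=\pi^2r_0^2\left[\int_0^1\frac{1-\langle e^{-\beta H_0t}\rangle}{t}\,dt\right]^2.$$

At 300 K, $\langle e^{-\beta H_0t}\rangle\approx e^{-3.868t+0.468t^2}\le e^{-3.39t}$ on $[0,1]$. Since $\int_0^1(1-e^{-zt})\,dt/t>\ln z+0.577$, the bracket exceeds 1.79. This proves Eq. (8).
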